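\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbf{F}}
\def\Q{\mathbb{Q}}
\def\si{\sigma}
\def\ep{\varepsilon}
\def\bb{\backslash}
\def\Exp{\mathrm{Exp}}
\def\Int{\mathrm{Int}}
\newenvironment{res}{\begin{equation}\begin{minipage}{0.85\textwidth}}
{\end{minipage}\end{equation}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title[Constant term of Eisenstein integrals]{A short proof of the constant term
formula for Eisenstein integrals on a reductive $p$-adic symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the symmetric subgroup attached to an involution $\si$ of a reductive
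$p$-adic group. Carmona and Delorme determined the constant terms of the
$H$-invariant linear forms on representations induced from $\si$-parabolic
subgroups. They deduced that discrete data induce tempered forms, that the
$B$-matrices preserve cuspidal and discrete forms, and a formula for the constant
term of Eisenstein integrals.

We give a short proof of these results. The parabolic subgroup along which the
constant term is taken is moved along a half line, until it lies in the opposite
of the inducing subgroup. At each wall, generic uniqueness in a Levi subgroup
shows that a given exponent survives.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a non archimedean local field, with uniformizer $\varpi$, whose
characteristic is not $2$. Let $G$ be the group of $\F$-points of a connected
reductive group, $\si$ an involution defined over $\F$, and $H$ the group of
$\F$-points of an open subgroup of the fixed point group. An \emph{$H$-form} is
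an $H$-invariant linear form on a smooth representation of $G$. A parabolic
subgroup $P$ is a \emph{$\si$-parabolic subgroup} when $P^-:=\si(P)$ is opposite
to it; we then write $P=MU$ with $M=P\cap P^-$.

Kato and Takano [KT1] and Lagier [L] attached to an $H$-form $\xi$ on an
admissible representation $V$ its \emph{constant term} $\xi_P$. This is an
$M\cap H$-form on the Jacquet module $V_P$, and it governs the asymptotics of the
coefficients of $\xi$. (It is written $\xi_{P^-}$ in [CD].)

Let $(\delta,E)$ be a representation of $M$ of finite length, and let $X(M)_\si$
be the identity component of the group of unramified characters $\chi$ of $M$
with $\chi\circ\si=\chi^{-1}$. Write $(\delta_\chi,E_\chi)$ for the twist by
$\chi$. Blanc and Delorme [BD] constructed a rational family
$\xi(P,\delta_\chi,\eta)$ of $H$-forms on $V=i_P^GE_\chi$, with prescribed
restriction $\eta$ to the open $(P,H)$-double cosets. Intertwining integrals act
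on $\eta$ through the \emph{$B$-matrices}.

Let $P'=M'U'$ be a second $\si$-parabolic subgroup. For generic $\chi$, the
module $V_{P'}$ is a direct sum of submodules $V_{P',w}$, indexed by
$w\in P'\bb G/P$. The main theorem of Carmona and Delorme ([CD], Theorem 2) reads
as follows. The notation is explained in Sections \ref{fam} and \ref{main}.

\begin{theo*}
Let $\xi=\xi(P,\delta_\chi,\eta)$, where $\chi$ lies in a suitable dense Zariski
open subset $O$ of $X(M)_\si$.

(i) Suppose that $\xi_{P'}$ is not zero on $V_{P',w}$. Then $w$ can be chosen in
its double coset so that $M'\cap w.P$ and $Q=M\cap w^{-1}.P'$ are $\si$-parabolic
subgroups of $M'$ and $M$. Every exponent of $\xi_{P'}$ on $V_{P',w}$ is a
restriction of $w(\mu\chi)$, for an exponent $\mu$ of $\eta$ along $Q$.

(ii) If $\eta$ is cuspidal, only the $w$ with $w.M\subset M'$ contribute to
$\xi_{P'}$. The contribution of such a $w$ is
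$$\xi\bigl(M'\cap w.P,\ w\delta_\chi,\
p_{M'}B(\tilde P'_w,w.P,w\delta_\chi)\,{}^w\eta\bigr).$$

(iii) If $\eta$ is discrete and $\chi$ is unitary, then $\xi$ is tempered, and
its weak constant term along $P'$ is the sum of the terms displayed in (ii).

(iv) The $B$-matrices send cuspidal forms to cuspidal forms, and discrete forms
to discrete forms.
\end{theo*}

The purpose of this article is to give a short proof of this theorem, in the
detailed form of Theorems 7.4, 7.5 and 7.8 of [CD], and of the resulting formula
for Eisenstein integrals ([CD], Theorem 8.4).

\begin{rem*}
(a) Our set $O$ does not depend on $P'$, and we obtain temperedness at every
unitary $\chi$ where the family is regular.

(b) We know of no earlier proof other than that of [CD]. For real groups, the
counterpart of (iii) is due to Delorme [D1].
\end{rem*}

The proof in [CD] first expresses each component of $\xi_{P'}$ through three
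operations on distributions, one of which is a transposed intertwining integral.
It then follows the support of these distributions through a string of rank one
integrals, by means of a lemma on closures of orbits. We need neither this
preliminary formula nor the study of supports. Second adjointness for general
smooth modules, generic irreducibility, the invertibility of intertwining
integrals and the special compact open subgroups of [CD] are not used either.

Let us describe the two key lemmas. Write $P=P_\nu$ and $w^{-1}.P'=P_\lambda$ for
commuting cocharacters $\nu$ and $\lambda$.

The \textbf{first key lemma} (Lemma \ref{key1}) says that, for generic $\chi$, a
nonzero invariant form on a representation induced from $P$, or from its trace on
a Levi subgroup, is nonzero on an open double coset. This is the central
character argument of [BD], which is also the first key lemma of [CD]; see [CM]
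and [ChC] for recent developments. We prove the version that we need, for a
single value of $\chi$.

The \textbf{second key lemma} (Lemma \ref{key2}) is the new step. Consider the
parabolic subgroups $P_{\lambda-t\nu}$ for $t\geq 0$. They all meet $M$ in $Q$,
and for large $t$ they lie in $P^-$, along which the relevant part of the
constant term is $\eta$ itself. We show that a nonzero component of the constant
term stays nonzero as $t$ increases. When $t$ reaches a wall, this is the
transitivity of the constant term. When $t$ leaves the wall, it is the first key
lemma for the Levi subgroup of that wall. Parts (i), (iii), (iv) and the
vanishing in (ii) follow at once. The formula in (ii) is a separate short
computation.

Crossing walls one at a time is the classical reduction to rank one, and [CD]
uses it for intertwining integrals. Separating the summands $V_{P',w}$ by their
cuspidal supports is also an idea of [CD]. Lemma \ref{cell} is the usual
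computation on the big cell (compare [Wal], V.1, and the compatibility of
asymptotics with Radon transforms in [SV]). No result of [CD] is used in the
proofs.

\section{Notation}

\subsection{Reductive $p$-adic groups and involutions}
We write $g.X$ for $gXg^{-1}$, and likewise for cocharacters. A \emph{cocharacter}
of a split torus $T$ means an element of $X_*(T)\otimes\Q$. A cocharacter $\kappa$
defines a parabolic subgroup $P_\kappa=M_\kappa U_\kappa$, where $M_\kappa$ is the
centralizer of $\kappa$ and $U_\kappa$ corresponds to the positive weights. If
$\kappa$ is integral, conjugation by $\kappa(\varpi)$ contracts $U_\kappa$. For
two cocharacters of the same torus and a small rational $\ep>0$,
\begin{equation}\label{wall}
P_{\kappa+\ep\kappa'}=(M_\kappa\cap P_{\kappa'})U_\kappa,\qquad
M_{\kappa+\ep\kappa'}=M_\kappa\cap M_{\kappa'}.
\end{equation}

A split torus or a cocharacter is \emph{$\si$-split} if $\si$ inverts it. The
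$\si$-parabolic subgroups are the $P_\kappa$ with $\kappa$ $\si$-split. For
$x\in G$ we put
$$\si_x=\Int(x)\circ\si\circ\Int(x)^{-1}=\Int(x\si(x)^{-1})\circ\si,\qquad H_x=x.H.$$
Whatever is said of $(G,\si,H)$ applies to $(M_\kappa,\si_x,M_\kappa\cap H_x)$
when $\kappa$ is $\si_x$-split. We use the following results of Helminck and Wang.
\begin{res}\label{hw1}
A parabolic subgroup $R$ contains a $\si$-stable maximal split torus, and
$R\bb G/H$ is finite. If $R$ is $\si$-parabolic, the product map $R\times H\to G$
is open ([HW], 2.4, 6.16, 13.4).
\end{res}
\begin{res}\label{hw2}
The maximal $\si$-split tori are conjugate under $G$. If $S$ is one of them, every
maximal split torus containing $S$ is $\si$-stable, and the roots of $S$ form a
root system with Weyl group $N_G(S)/Z_G(S)$ ([HW], 10.3, 4.5, 5.9).
\end{res}

From now on we fix a maximal $\si$-split torus $S$, a maximal split torus
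$A\supset S$, an integral cocharacter $\nu$ of $S$, and we put $P=MU=P_\nu$. An
element $x$ is \emph{good} if $S$ is $\si_x$-split. For a Levi subgroup
$L\supset S$, let $S_L$ be the largest subtorus of $S$ that is central in $L$.

\begin{lem}\label{conj}
Let $\kappa$ be a cocharacter of $S$.

(i) Let $S'\subset A'$ be another pair like $S\subset A$. If $g.\kappa$ is a
cocharacter of $S'$, there is $w\in gM_\kappa$ with $w.S=S'$ and $w.A=A'$.

(ii) If $\kappa$ is $\si_x$-split, then $M_\kappa x$ contains a good element.

(iii) If $\kappa$ is split for both $\si_x$ and $\si_{px}$, with $p\in P_\kappa$,
then $p\in M_\kappa$.
\end{lem}

\begin{proof}
(i) By (\ref{hw2}) and the conjugacy of the maximal split tori of $Z_G(S')$,
there is $w$ with $w.S=S'$ and $w.A=A'$ such that $w.\kappa$ and $g.\kappa$ lie
in the same closed Weyl chamber of $S'$. These two cocharacters are conjugate,
and dominant for a common minimal parabolic subgroup containing $A'$. Hence they
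are equal.

(ii) Apply (i) with $g=x^{-1}$ and with $S'$ containing $x^{-1}.\kappa$. Then
$w^{-1}$ is good.

(iii) We have $M_\kappa=P_\kappa\cap\si_{px}(P_\kappa)=p.M_\kappa$.
\end{proof}

\subsection{Representations}
Representations are smooth and complex. Induction $i_R^G$ and the Jacquet functor
$V\mapsto V_R$ are normalized, $G$ acts on induced representations by right
translation, $\delta_R$ is the modulus character, and $v_R$ is the image of $v$
in $V_R$. A prime denotes the algebraic dual of a vector space. If $\xi$ is an
$H$-form on $(\pi,V)$, then $x\xi:=\xi\circ\pi(x)^{-1}$ is an $H_x$-form.

We normalize measures as in [Wal], I.1, by means of a special maximal compact
subgroup $K$ adapted to $A$. For a parabolic subgroup $R=LN$ with $A\subset L$,
the invariant integral on $R\bb G$ is
$$\int_{R\bb G}=\int_K=\gamma(G|L)^{-1}\int_{N^-},$$
where $R^-=LN^-$ is the opposite subgroup and $\gamma(G|L)$ is a positive
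constant.

A representation $W$ of finite length of a Levi subgroup is the direct sum of its
parts with a given cuspidal support [BDe]. We denote by $W[c]$ the part whose
support is the conjugacy class of the cuspidal pair $c=(L_c,\omega_c)$, and we
also write $\omega_c$ for the central character. Induction and Jacquet functors
preserve cuspidal supports ([BZ2], \S2). In particular, if the Levi factor of $R$
contains $L_c$,
\begin{equation}\label{supp}
W_R[c]\subset (W[c])_R .
\end{equation}

We recall the Geometric Lemma ([BZ2], 2.12). Let $P'=M'U'$ be a parabolic
subgroup and $A'$ a maximal split torus of $M'$. Choose representatives $w$ of
$P'\bb G/P$ with $w.A=A'$. Then $(i_P^GE)_{P'}$ has a filtration whose graded
pieces are
\begin{equation}\label{piece}
i^{M'}_{M'\cap w.P}\bigl(w(E_{M\cap w^{-1}.P'})\bigr).
\end{equation}
For $P'=P^-$, the piece of $w=1$ is a submodule. It is the image of the injective
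$M$-map $\iota:E\to(i_P^GE)_{P^-}$ such that
\begin{equation}\label{iota}
f_{P^-}=\iota\Bigl(\gamma(G|M)^{-1}\int_{U^-}f(u)\,du\Bigr)
\quad\text{if }\ \mathrm{Supp} f\subset PU^-.
\end{equation}
We write $\iota$ for this map for any parabolic subgroup.

Finally, let $P_1$, $P_2$, $P_3$ have Levi factor $M$, and let $E$ have finite
length. The intertwining integral
$A(P_2,P_1,\delta_\chi):i_{P_1}^GE_\chi\to i_{P_2}^GE_\chi$ converges for
$|\chi|$ sufficiently $P_1$-dominant and is rational in $\chi$. One has
([Wal], IV.1)
\begin{equation}\label{prod}
A(P_3,P_2,\delta_\chi)A(P_2,P_1,\delta_\chi)=A(P_3,P_1,\delta_\chi)
\quad\text{if }P_1\cap P_3\subset P_2.
\end{equation}

\section{Two operations on $H$-forms}

\subsection{The constant term}
The next proposition is the definition of the constant term, together with its
formal properties ([KT1], \S5, and [L]). These references put restrictions on
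$\F$, so we recall the proof in the Appendix.

\begin{prop}\label{ct}
Let $\xi$ be an $H$-form on an admissible representation $(\pi,V)$. Let
$R=LN=P_\kappa$, with $\kappa$ integral and $\si$-split, and let
$a=\kappa(\varpi)$. There is a unique linear form $\xi_R$ on $V_R$ such that, for
every $v\in V$,
\begin{equation}\label{asym}
\langle\xi,\pi(a^k)v\rangle=\delta_R^{1/2}(a^k)\langle\xi_R,\pi_R(a^k)v_R\rangle
\quad\text{for large }k.
\end{equation}
It is an $L\cap H$-form and depends only on $R$. Moreover:

(i) $(\xi\circ\Phi)_R=\xi_R\circ\Phi_R$ for every $G$-map $\Phi$ between
admissible representations, and $(l\xi)_R=\delta_R^{-1/2}(l)\,l(\xi_R)$ for
$l\in L$.

(ii) $\xi_{R_1}=(\xi_R)_{L\cap R_1}$ for every $\si$-parabolic subgroup
$R_1\subset R$.
\end{prop}

By admissibility, $\langle\xi_R,\pi_R(a^k)v_R\rangle$ is an exponential
polynomial in $k\in\mathbb Z$. It is therefore determined by its values for large
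$k$.

\subsection{Restriction to the open double cosets}
Let $R=LN=P_\kappa$, where $\kappa$ is any cocharacter. Let $\Omega_R$ be the
union of the double cosets $RxH$ such that $\kappa$ is $\si_x$-split. They are
open by (\ref{hw1}). For such an $x$, the group $R\cap H_x=L\cap H_x$ is
unimodular and $\delta_R$ is trivial on it.

Let $(\rho,Y)$ be a representation of $L$ and $\zeta$ an $H$-form on $i_R^GY$.
By Frobenius reciprocity ([BZ1], 2.29), there is a unique function
$g\mapsto\zeta(g)$ from $\Omega_R$ to $Y'$ such that
\begin{equation}\label{cov}
\zeta(rgh)=\delta_R^{1/2}(r)\,\zeta(g)\circ\rho(r)^{-1},\qquad r\in R,\ h\in H,
\end{equation}
\begin{equation}\label{restr}
\langle\zeta,f\rangle=\int_{R\bb G}\langle\zeta(g),f(g)\rangle\,dg
\quad\text{if }\ \mathrm{Supp} f\subset\Omega_R .
\end{equation}
We call it the \emph{restriction} of $\zeta$ to $\Omega_R$. Note that
$(x\zeta)(1)=\zeta(x)$.

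\begin{lem}\label{cell}
If $\kappa$ is $\si$-split and $Y$ is admissible, then
$\zeta_{R^-}\circ\iota=\zeta(1)$.
\end{lem}

\begin{proof}
We may assume that $\kappa$ is integral. Put $a=\kappa(\varpi)^{-1}$. Let $f$ be
supported in $RN^-$ and write $f_{R^-}=\iota(e)$ as in (\ref{iota}). For
$u\in N^-$,
$$(\pi(a^k)f)(u)=\delta_R^{1/2}(a^k)\rho(a^k)f(a^{-k}ua^k),$$
and the support of this function of $u$ shrinks to $1$ as $k\to\infty$.

An element $u$ close to $1$ is of the form $rh$, with $h\in H$ and $r\in R$ close
to $1$. Such an $r$ fixes the finitely many values of $f$ on $N^-$. It also fixes
their images under $\rho(a^k)$, because $a$ is central in $L$. So for large $k$
we may replace $\zeta(u)$ by $\zeta(1)$ when we apply (\ref{restr}) to
$\pi(a^k)f$. A change of variables gives
$$\langle\zeta,\pi(a^k)f\rangle
=\delta_{R^-}^{1/2}(a^k)\langle\zeta(1),\rho(a^k)e\rangle .$$
Compare with (\ref{asym}) and put $k=0$.
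\end{proof}

\section{The Geometric Lemma for generic characters}

We fix a representation $(\delta,E)$ of $M$ of finite length, and write
$(\pi,V)$ for $i_P^GE_\chi$. Let $\mathcal C_\chi$ be the finite set of cuspidal
pairs $c$, with $A\subset L_c\subset M$, that represent the cuspidal support of a
constituent of $E_\chi$. It is the twist by $\chi$ of $\mathcal C_1$. Put
$$a=\nu(\varpi),\qquad b_n=a\,(n.a)^{-1}\quad(n\in N_G(A)).$$
There are finitely many elements $b_n$.

\begin{defi}\label{gen}
A character $\chi\in X(M)_\si$ is \emph{generic} if the following holds for all
$n\in N_G(A)$ not in $M$, and all $c,c'\in\mathcal C_\chi$.

(a) If $n.a$ is central in $L_c$, then $\omega_c(n.a)\neq\omega_{c'}(a)$.

(b) If $b_n$ is central in $L_c$, then $\omega_c(b_n)$ is not of the form
$\prod_\alpha|\alpha(b_n)|^{k_\alpha/2}$, where $\alpha$ runs over the roots of
$A$ and the $k_\alpha$ are integers with $|k_\alpha|\leq4\dim G$.
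\end{defi}

\begin{lem}
The generic characters form a nonempty Zariski open subset of $X(M)_\si$.
\end{lem}

\begin{proof}
The conditions exclude finitely many values of each $\chi(b_n)$. The complex
powers of $\delta_P$ lie in $X(M)_\si$, so it is enough to see that
$\delta_P(b_n)\neq1$ for $n\notin M$. Consider the absolute values of the
eigenvalues of $\mathrm{Ad}(n.a)$. The product of those smaller than $1$ is
$\delta_{n.P}(n.a)=\delta_P(a)$. The number $\delta_P(n.a)$ is the product of
equally many of them. It is therefore larger, unless $U=n.U$, that is, unless
$n\in M$.
\end{proof}

\begin{lem}\label{sep}
Let $\chi$ be generic, $\kappa$ a cocharacter of $A$, and $c\in\mathcal C_\chi$
with $L_c\subset M_\kappa$. Among the pieces (\ref{piece}) of $V_{P_\kappa}$, the
support $c$ can occur only in that of the trivial double coset, and
$$V_{P_\kappa}[c]\simeq
i^{M_\kappa}_{M_\kappa\cap P}\bigl((E_\chi)_{M\cap P_\kappa}[c]\bigr).$$
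\end{lem}

\begin{proof}
The supports in the piece of $w$ are represented by pairs $wc'$ with
$c'\in\mathcal C_\chi$. Suppose that $c=uwc'$ with $u\in M_\kappa$. We may take
$u$ in $N_G(A)$. Put $n=uw$. Then $n.a$ is central in $L_c$ and
$\omega_c(n.a)=\omega_{c'}(a)$, so $n\in M$ by (a). Thus $w$ represents the
trivial double coset. If $w=1$, then $u\in M\cap M_\kappa$, so $c'$ and $c$ are
already conjugate in $M\cap M_\kappa$.
\end{proof}

Let $P'$ be any parabolic subgroup. Conjugation by $w^{-1}$ takes the piece of $w$
in $V_{P'}$ to the piece of $1$ in $V_{w^{-1}.P'}$. So for generic $\chi$ distinct
pieces have no support in common, and there is a canonical decomposition
\begin{equation}\label{dec}
V_{P'}=\bigoplus_{w\in P'\bb G/P}V_{P',w},
\end{equation}
in which $V_{P',w}$ is isomorphic to the piece of $w$. It is the sum of the
distinct $V_{P'}[wc]$ with $c\in\mathcal C_\chi$ and $w.L_c\subset M'$.

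\section{Two key lemmas}

In this section $\chi$ is a fixed generic character.

\begin{lem}\label{key1}
Let $\kappa$ be a $\si_x$-split cocharacter of $A$. Put $L=M_\kappa\cap M$ and
$R=M_\kappa\cap P=LN$. Let $(\rho,Y)$ be a direct summand of
$(E_\chi)_{M\cap P_\kappa}$, and let $\zeta$ be a nonzero
$M_\kappa\cap H_x$-form on $i_R^{M_\kappa}Y$. Then there is $y\in M_\kappa$ such
that $\nu$ is $\si_{yx}$-split and $\zeta(y)\neq0$.
\end{lem}

\begin{proof}
Filter $i_R^{M_\kappa}Y$ by the finitely many double cosets
$Ry(M_\kappa\cap H_x)$. We may begin with those that contain a $y$ for which
$\nu$ is $\si_{yx}$-split, since they are open. It suffices to show that the
graded piece of any other double coset has no nonzero invariant form. By
Frobenius reciprocity, such a form would give $\ell\in Y'$, $\ell\neq0$, with
\begin{equation}\label{ell}
\ell\circ\rho(r)=\Delta(r)\,\ell\quad(r\in R\cap H_{yx}),\qquad
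\Delta=\delta_{R\cap H_{yx}}\,\delta_R^{-1/2}.
\end{equation}

By (\ref{hw1}), we may choose $y$ in $Ry$ so that $\tau=\si_{yx}$ preserves $A$.
Then $\tau=\Int(n)\circ\si$ with $n\in N_G(A)$, and $\tau\nu=-n.\nu$. As $\nu$ is
not $\tau$-split, $n\notin M$. The element $b=b_n=a\,\tau(a)$ is a value of the
$\tau$-fixed cocharacter $\nu+\tau\nu$, so it lies in $R\cap H_{yx}$.

Let us show that $\ell$ is invariant under every $u\in L\cap\tau N$. The
commutator $z=u^{-1}\tau(u)^{-1}u\,\tau(u)$ lies in $N\cap\tau N$, and
$\tau(z)=z^{-1}$. Squaring is bijective on $N\cap\tau N$, because this group has
a central series whose quotients are $\F$-vector spaces. So $z=s^2$ with
$s\in N\cap\tau N$ and $\tau(s)=s^{-1}$. The element
$$h=u\,\tau(u)\,s^{-1}\in uN$$
is fixed by $\tau$, since $\tau(h)=\tau(u)\,u\,s=u\,\tau(u)\,z^{-1}s=h$.
Conjugation by $b$ contracts each of its three factors, so $b^khb^{-k}\to1$. Now
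$H_{yx}$ is open in the fixed point group of $\tau$ and contains $b$. Hence
$h\in R\cap H_{yx}$ and $\Delta(h)=1$. By (\ref{ell}),
$\ell\circ\rho(u)=\ell\circ\rho(h)=\ell$.

So $\ell$ factors through the Jacquet module of $Y$ along the parabolic subgroup
$L\cap\tau R$ of $L$. The element $b$ is central in the Levi factor
$L\cap\tau L$, and its eigenvalues on this module are numbers $\omega_c(b)$ with
$c\in\mathcal C_\chi$. By (\ref{ell}), one of them equals
$\delta_{L\cap\tau R}^{-1/2}(b)\Delta(b)$. Each of the three modulus characters
involved is, at $b$, the absolute value of the determinant of $\mathrm{Ad}(b)$ on
a subspace of the Lie algebra of $G$. This contradicts Definition \ref{gen} (b).
\end{proof}

\begin{lem}\label{key2}
Let $\xi$ be an $H$-form on $V$, with restriction $\eta$ to $\Omega_P$. Let
$\lambda$ be a cocharacter of $A$, and put $Q=M\cap P_\lambda$ and
$L=M\cap M_\lambda$. Let $c\in\mathcal C_\chi$ with $L_c\subset L$. Suppose that,
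for some $x_0\in G$,
$$\lambda\text{ is $\si_{x_0}$-split and }(x_0\xi)_{P_\lambda}
\text{ is not zero on }V_{P_\lambda}[c].$$
Then there is $x\in G$ such that
$$\lambda\text{ and }\nu\text{ are $\si_x$-split and }\eta(x)_Q
\text{ is not zero on }(E_\chi)_Q[c].$$
If $\lambda$ is a cocharacter of $S$, one can take $x$ good.
\end{lem}

\begin{proof}
For rational $t\geq0$, let $P_t=M_tU_t$ be the parabolic subgroup defined by
$\lambda-t\nu$. Since $\nu$ is central in $M$, we have $M\cap P_t=Q$ and
$M\cap M_t=L$. There are finitely many walls, that is, rational values of $t$
between which $P_t$ is constant. For small $\ep>0$, (\ref{wall}) gives
$$P_{t+\ep}=(M_t\cap P^-)U_t,\qquad P_{t-\ep}=(M_t\cap P)U_t,$$
and $P_t=QU^-$ for large $t$.

Let us say that $x$ \emph{detects $c$ at $t$} if $\lambda-t\nu$ is $\si_x$-split
and $(x\xi)_{P_t}$ is not zero on $V_{P_t}[c]$. Thus $x_0$ detects $c$ at $0$.
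Let $\Gamma$ be the set of $x$ for which both $\lambda$ and $\nu$ are
$\si_x$-split.

\smallskip
\emph{Leaving a wall: if some $x$ detects $c$ at $t$, then some element of
$\Gamma$ detects $c$ at $t+\ep$.} Put $R=M_t\cap P$ and $Y=(E_\chi)_Q[c]$. By
Lemma \ref{sep}, the restriction of $(x\xi)_{P_t}$ to $V_{P_t}[c]$ is a nonzero
form $\zeta$ on $i_R^{M_t}Y$. Let $y\in M_t$ be given by Lemma \ref{key1}. Both
$\nu$ and $\lambda-t\nu$ are $\si_{yx}$-split, so $yx\in\Gamma$. By Lemma
\ref{cell}, $(y\zeta)_{R^-}$ is not zero on $\iota(Y)$, which is a submodule of
$V_{P_{t+\ep}}[c]$. By Proposition \ref{ct}, the form $(y\zeta)_{R^-}$ is a
nonzero multiple of a restriction of $(yx\xi)_{P_{t+\ep}}$. So $yx$ detects $c$
at $t+\ep$.

\smallskip
\emph{Reaching a wall: if $x\in\Gamma$ detects $c$ at $t-\ep$, then it detects
$c$ at $t$.} Indeed $(x\xi)_{P_{t-\ep}}$ is the constant term of $(x\xi)_{P_t}$
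along $R=M_t\cap P$, and $V_{P_{t-\ep}}[c]\subset(V_{P_t}[c])_R$ by (\ref{supp}).

\smallskip
After finitely many such steps we obtain $x\in\Gamma$ such that $(x\xi)_{QU^-}$
is not zero on $V_{QU^-}[c]$. Lemma \ref{sep}, for $\kappa=-\nu$, shows that
$V_{P^-}[c]\subset\iota(E_\chi)$. By (\ref{supp}), $V_{QU^-}[c]$ is then the
image of $(E_\chi)_Q[c]$. By Lemma \ref{cell},
$(x\xi)_{P^-}\circ\iota=\eta(x)$. Taking constant terms along $Q$, we see that
$\eta(x)_Q$ is not zero on $(E_\chi)_Q[c]$.

By (\ref{cov}) and Proposition \ref{ct} (i), this property persists when $x$ is
replaced by an element of $Lx$. If $\lambda$ is a cocharacter of $S$, Lemma
\ref{conj} (ii) for $\kappa=\nu+\ep\lambda$ gives a good element in $Lx$.
\end{proof}

\section{Families of $H$-forms and $B$-matrices}\label{fam}

By Lemma \ref{conj} (ii) and (iii), there is a finite set $\mathcal W_M$ of good
elements such that the $x$ for which $\nu$ is $\si_x$-split form the disjoint
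union of the $MxH$, $x\in\mathcal W_M$. It represents $P_1\bb\Omega_{P_1}/H$ for
every $\si$-parabolic subgroup $P_1$ with Levi factor $M$. (The set $\Omega_P$ is
the union of all the open double cosets, by [BD], Lemme 2.4.)

If $x$ is good, $x\si(x)^{-1}$ centralizes $S$, so it lies in $M$. It follows
that the elements of $X(M)_\si$ are trivial on $M\cap H_x$. Hence, for all $P$
and $\chi$, evaluation on $\mathcal W_M$ identifies the functions on $\Omega_P$
that satisfy (\ref{cov}) for $\delta_\chi$ with the elements of
$$E'(\delta,H)=\bigoplus_{x\in\mathcal W_M}E'^{\,M\cap H_x}.$$

For $\eta\in E'(\delta,H)$, there is a family $\xi(P,\delta_\chi,\eta)$ of
$H$-forms with restriction $\eta$, whose values on the vectors of the compact
realization are rational functions of $\chi\in X(M)_\si$ with a common
denominator ([BD], Th\'eor\`eme 2.8; see [CM] for positive characteristic). This
family is the object that the theorem describes. For generic $\chi$, Lemma
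\ref{key1} shows that a form is determined by its restriction. The same holds on
$i_{M'\cap P}^{M'}E_\chi$ when $P'=M'U'$ is $\si$-parabolic and $M\subset M'$. In
both cases we denote the form with restriction $\eta$ by
$\xi(\,\cdot\,,\delta_\chi,\eta)$.

Let $P_1$, $P_2$ be $\si$-parabolic subgroups with Levi factor $M$. The poles of
$A(P_2,P_1,\delta_\chi)$ do not contain $X(M)_\si$, because the integral
converges at the large powers of $\delta_{P_1}$. Let $O$ be the set of generic
$\chi$ at which these finitely many operators and the family
$\xi(P,\delta_\chi,\cdot)$ are regular. It is Zariski open and nonempty, so it
also meets the unitary characters in a dense subset. The $B$-matrices are defined
by:
\begin{res}\label{B}
$B(P_1,P,\delta_\chi)\eta\in E'(\delta,H)$ is the restriction to $\Omega_{P_1}$
of the form $\xi(P,\delta_\chi,\eta)\circ A(P,P_1,\delta_\chi)$.
\end{res}

\begin{defi}
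Let $\xi$ be an $H$-form on a representation of finite length, and $R=LN$ a
$\si$-parabolic subgroup. An \emph{exponent} of $\xi_R$ is a character of the
maximal $\si$-split central torus of $L$ on whose generalized eigenspace $\xi_R$
is not zero. The form $\xi$ is \emph{cuspidal} if $\xi_R=0$ for all $R\neq G$. It
is \emph{tempered} (resp. \emph{discrete}) if, for all $R$, the real part of every
exponent is a combination of the roots in $N$ with coefficients $\geq0$ (resp.
$>0$). The \emph{weak constant term} of a tempered form is the sum of the
components of $\xi_R$ whose exponent is unitary.
\end{defi}

For the meaning of these notions in terms of coefficients, see [KT1] and [KT2].
An element $\eta$ of $E'(\delta,H)$ is called cuspidal or discrete if all its
components are.

Let $Q=M\cap P_\lambda$, with Levi factor $L$, where $\lambda$ is a cocharacter
of $S$. For good $x$, $Q$ is a $\si_x$-parabolic subgroup of $M$, and $S_L$ is
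the maximal $\si_x$-split central torus of $L$. Let $\Exp_Q(\eta)$ be the set of
exponents of the forms $\eta(x)_Q$ on $E_Q$, for $x$ good. It does not depend on
$P$ or $\chi$. On $(E_\chi)_Q$ the exponents are multiplied by $\chi$. Since only
the double coset $LxH$ matters, one may let $x$ run over $\mathcal W_L$, as is
done in [CD].

By (\ref{hw2}) for $M$, every $\si_x$-parabolic subgroup of $M$ is of the form
$m^{-1}.Q$, with $Q$ as above, $m\in M$ and $mx$ good. Hence:
\begin{res}\label{crit}
$\eta$ is cuspidal if and only if $\Exp_Q(\eta)$ is empty for all $Q\neq M$. It
is discrete if and only if, for all $Q$, the real parts of the elements of
$\Exp_Q(\eta)$ are combinations with coefficients $>0$ of the roots in the
unipotent radical of $Q$.
\end{res}

\section{Main theorems}\label{main}

Let $P'=M'U'$ be a $\si$-parabolic subgroup. Let $S'\subset A'$ be a maximal
$\si$-split torus and a maximal split torus of $M'$, and write $P'=P_{\lambda'}$
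with $\lambda'$ an integral cocharacter of $S'$. Measures relative to $A'$ are
normalized by $K'=s.K$, for some $s$ with $s.A=A'$.

Consider the $(P',P)$-double cosets that contain an element $w$ with
$$w.A=A',\qquad w.S=S'.$$
Let $W(M'\bb G/M)_\si$ be a set of such representatives. As
$N_G(A)\subset KZ_G(A)$, we may also require $w.K=K'$. Let $W(M'|G|M)_\si$ be the
subset of those $w$ with $w.M\subset M'$. We put
$$Q_w=M\cap w^{-1}.P',\qquad P'_w=(M'\cap w.P)U',\qquad
\tilde P'_w=(M'\cap w.P)U'^-.$$
The groups $w.P$, $w^{-1}.P'^{\pm}$, $P'_w$, $\tilde P'_w$ and
$(M\cap w^{-1}.P'^{\pm})U$, and the conjugates of the last two by $w$, are
$\si$-parabolic subgroups of $G$. Likewise $M\cap w^{-1}.P'^\pm$ and $M'\cap w.P$
are $\si$-parabolic subgroups of $M$ and $M'$. Indeed, by (\ref{wall}), each of
these groups is defined by a cocharacter of $S$ or of $S'$.

Throughout, $\xi=\xi(P,\delta_\chi,\eta)$.

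\begin{theo}\label{T1}
(i) Let $\chi\in O$. If $\xi_{P'}$ is not zero on $V_{P',w}$, the double coset of
$w$ meets $W(M'\bb G/M)_\si$.

(ii) Let $\chi\in O$ and $w\in W(M'\bb G/M)_\si$. Every exponent of $\xi_{P'}$ on
$V_{P',w}$ is the restriction to $S'_{M'}$ of $w(\mu\chi)$, for some
$\mu\in\Exp_{Q_w}(\eta)$.

(iii) At every $\chi$ where the family is regular, each exponent of $\xi_{P'}$ is
one of these restrictions, for some $w\in W(M'\bb G/M)_\si$.
\end{theo}

\begin{proof}
Suppose that $w.A=A'$ and that $\xi_{P'}$ is not zero on
$V_{P'}[wc]\subset V_{P',w}$. Conjugating by $w^{-1}$, we obtain the hypothesis
of Lemma \ref{key2}, with $\lambda=w^{-1}.\lambda'$ and $x_0=w^{-1}$. Let $x$ be
given by that lemma.

(i) The cocharacters $x^{-1}.\lambda$ and $x^{-1}.\nu$ commute and are
$\si$-split, so they lie in a maximal $\si$-split torus $S''$. The element $wx$
sends the first one to $\lambda'$. By Lemma \ref{conj} (i), some element of
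$M'wx$ sends $S''$ to $S'$. Thus some element of $M'w$ sends $\nu$ into $S'$. By
the same lemma, some element of $M'wM$ sends $S$ to $S'$ and $A$ to $A'$.

(ii) Now $\lambda$ is a cocharacter of $S$, so we can take $x$ good. Let $L$ be
the Levi factor of $Q_w$. The only eigencharacter of $S_L$ on
$(E_\chi)_{Q_w}[c]$ is the restriction of $\omega_c$. It is therefore $\mu\chi$
with $\mu\in\Exp_{Q_w}(\eta)$. The only eigencharacter of $S'_{M'}\subset w.S_L$
on $V_{P'}[wc]$ is the restriction of $w\omega_c$.

(iii) Let $\theta_1^\chi,\dots,\theta_r^\chi$ be the restrictions in question.
Let $\chi_0$ be a regular point, and let $\theta$ be a character of $S'_{M'}$
different from all the $\theta_i^{\chi_0}$. Choose $t_i\in S'_{M'}$ with
$\theta(t_i)\neq\theta_i^{\chi_0}(t_i)$, and put
$$T_\chi=\prod_i\bigl(\delta_{P'}^{-1/2}(t_i)\pi(t_i)-\theta_i^\chi(t_i)\bigr)^d,$$
where $d$ bounds the lengths of the Jacquet modules of $E$. This operator induces
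one on $V_{P'}$. By (i), (ii) and (\ref{piece}), $\xi_{P'}\circ T_\chi=0$ for
$\chi\in O$.

Fix $v$ in the compact realization. The functions
$$u_k(\chi)=\langle\xi,\pi(\lambda'(\varpi)^k)T_\chi v\rangle$$
are rational, and for each $\chi\in O$ they vanish for large $k$, by
(\ref{asym}). By Baire's theorem there is $k_0$ such that all the $u_k$ with
$k\geq k_0$ vanish on a nonempty open set, hence identically. By (\ref{asym})
again, $\xi_{P'}\circ T_\chi=0$ at $\chi=\chi_0$. As $T_{\chi_0}$ is invertible
on the generalized eigenspace of $\theta$, this character is not an exponent.
\end{proof}

Let $w\in W(M'|G|M)_\si$. We write ${}^wv$ and ${}^w\eta$ for the functions
$g\mapsto v(w^{-1}g)$ and $g\mapsto\eta(w^{-1}g)$. If $w\mathcal W_M$ is used as
the set of representatives for $w.M$, then ${}^w\eta$ has the same components as
$\eta$. For $f\in i^G_{P'_w}wE_\chi$, and for a function $\eta_1$ on
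$\Omega_{\tilde P'_w}$, we define functions on $M'$ and on the open subset
$\Omega_{M'\cap w.P}$ of $M'$ by
$$(r_{M'}f)(m)=\delta_{P'}^{-1/2}(m)f(m),\qquad
(p_{M'}\eta_1)(m)=\delta_{P'}^{1/2}(m)\eta_1(m).$$
The factors are those of induction in stages. In coordinates, $p_{M'}$ is the
projection so denoted in [CD], where these normalizing factors are left implicit.

\begin{theo}\label{T2}
Let $\chi\in O$ and $w\in W(M'|G|M)_\si$. The map
$$\alpha_w(v_{P'})=\gamma(G|M')^{-1}\,r_{M'}A(P'_w,w.P,w\delta_\chi)\,{}^wv$$
is an isomorphism from $V_{P',w}$ onto $i^{M'}_{M'\cap w.P}wE_\chi$, and it
vanishes on the other summands of (\ref{dec}). On $V_{P',w}$ one has
$$\xi_{P'}=\xi\bigl(M'\cap w.P,\ w\delta_\chi,\
p_{M'}B(\tilde P'_w,w.P,w\delta_\chi)\,{}^w\eta\bigr)\circ\alpha_w .$$
\end{theo}

\begin{proof}
Conjugation by $w$ preserves the measures and the conditions of Definition
\ref{gen}. It sends $X(M)_\si$ to $X(w.M)_\si$, because $w^{-1}\si(w)$
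centralizes $S$. Moreover $v\mapsto{}^wv$ carries $\xi$ to the form with
restriction ${}^w\eta$. So we may assume that $w=1$.

Put $R=M'\cap P$, $Y=i_R^{M'}E_\chi$, $P_+=RU'$ and $P_-=RU'^-$. We identify
$i^G_{P_-}E_\chi$ with $i^G_{P'^-}Y$ by $f\mapsto\tilde f$, where
$\tilde f(g)(m)=\delta_{P'}^{1/2}(m)f(mg)$. Consider
$$\Phi=A(P,P_-,\delta_\chi):i^G_{P'^-}Y\to V,\qquad
\Psi=\Phi_{P'}\circ\iota:Y\to V_{P'}.$$

The map $\alpha_1:V_{P'}\to Y$ is a well defined $M'$-map, by Frobenius
reciprocity. As $P_+\cap P_-=R\subset P$, (\ref{prod}) gives, for $f$ supported
in $P'^-U'$,
$$r_{M'}A(P_+,P,\delta_\chi)\Phi f=r_{M'}A(P_+,P_-,\delta_\chi)f
=\int_{U'}\tilde f(u)\,du .$$
The last integral has compact support, so no continuation is needed for it. By
(\ref{iota}), this means that $\alpha_1\circ\Psi$ is the identity. Because of the
cuspidal supports, $\Psi$ takes its values in $V_{P',1}$ and $\alpha_1$ vanishes
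on the other summands. As $V_{P',1}$ and $Y$ have the same length, $\Psi$ and
$\alpha_1$ are inverse isomorphisms between them.

View $\xi\circ\Phi$ as a form on $i^G_{P'^-}Y$, and let $\zeta\in Y'$ be its
value at $1$. By Lemma \ref{cell}, $\xi_{P'}\circ\Psi=\zeta$. Viewed on
$i^G_{P_-}E_\chi$, the same form has restriction
$\eta_1=B(P_-,P,\delta_\chi)\eta$, by (\ref{B}). For $f$ supported in
$U'^-\Omega_RH$, integration in stages gives
$$\langle\xi\circ\Phi,f\rangle=\int_{P'^-\bb G}\int_{R\bb M'}
\bigl\langle\delta_{P'}^{1/2}(m)\eta_1(mg),\tilde f(g)(m)\bigr\rangle\,dm\,dg .$$
So the restriction of $\zeta$ to $\Omega_R$ is $p_{M'}\eta_1$, that is,
$\zeta=\xi(R,\delta_\chi,p_{M'}\eta_1)$.
\end{proof}

\begin{rem}
In [CD], the components of $\xi_{P'}$ are read through a particular isomorphism
of $V_{P'}$ with the sum of the pieces (\ref{piece}). Any such isomorphism
respects (\ref{dec}), so vanishing and exponents do not depend on it. In the
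situation of the preceding proof, the inverse of their isomorphism is by
definition the transpose, for Casselman's pairing, of
$\check v\mapsto(\check v\circ\Phi)(1)$. The computation of Lemma \ref{cell}
applies unchanged to smooth linear forms, and shows that this transpose is
$\Psi$. So their isomorphism is $\alpha_w$.
\end{rem}

\begin{theo}\label{T3}
(i) If $\eta$ is cuspidal and $\chi\in O$, then $\xi_{P'}$ is the sum over
$w\in W(M'|G|M)_\si$ of the forms of Theorem \ref{T2}.

(ii) Let $\delta$ be unitary and $\eta$ discrete. Then $\xi$ is tempered at every
unitary $\chi$ where the family is regular. If moreover $\chi\in O$, the weak
constant term of $\xi$ along $P'$ is the sum over $w\in W(M'|G|M)_\si$ of the
forms of Theorem \ref{T2}.

(iii) Let $\chi\in O$, and let $P_1=MU_1$ be a $\si$-parabolic subgroup. For all
$Q$,
$$\Exp_Q(B(P_1,P,\delta_\chi)\eta)\subset\Exp_Q(\eta).$$
In particular $B(P_1,P,\delta_\chi)$ preserves the cuspidal elements and the
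discrete elements of $E'(\delta,H)$.
\end{theo}

\begin{proof}
Note that $Q_w=M$ if and only if $w.M\subset M'$. So (i) follows from Theorem
\ref{T1} and (\ref{crit}).

(ii) Let $\theta$ be the restriction of $w(\mu\chi)$, with
$\mu\in\Exp_{Q_w}(\eta)$. By (\ref{crit}), the real part of $\mu\chi$ is a
combination with coefficients $>0$ of the roots in $M\cap w^{-1}.U'$. The image
under $w$ of each of them restricts to a root of $S'_{M'}$ in $U'$, and so is
positive on $\lambda'$. Thus the real part of $\theta$ is a nonnegative
combination of the roots in $U'$, and it is zero exactly when $Q_w=M$. Now apply
Theorem \ref{T1}.

(iii) Let $\eta_1=B(P_1,P,\delta_\chi)\eta$ and $\mu\in\Exp_Q(\eta_1)$. There are
a good $x$ and a pair $c\in\mathcal C_\chi$ such that $\omega_c$ extends
$\mu\chi$ and $\eta_1(x)_Q$ is not zero on $(E_\chi)_Q[c]$. Lemma \ref{cell}
gives
$$\eta_1(x)=(x\xi)_{P_1^-}\circ A(P,P_1,\delta_\chi)_{P_1^-}\circ\iota .$$
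Taking constant terms along $Q$, we find that $(x\xi)_{QU_1^-}$ is not zero on
$V_{QU_1^-}[c]$. By (\ref{wall}), $QU_1^-=P_\lambda$ for a cocharacter $\lambda$
of $S$, and $M\cap P_\lambda=Q$. Lemma \ref{key2} shows that
$\mu\in\Exp_Q(\eta)$. The last assertion follows from (\ref{crit}).
\end{proof}

\section{Constant term of Eisenstein integrals}

The Eisenstein integrals are the functions on $H\bb G$ given by
$$E_P^G(\eta\otimes v)(g)=\langle\xi(P,\delta_\chi,\eta),\pi(g)v\rangle .$$
The constant term of this function along $P'$ is
$m\mapsto\langle\xi_{P'},\pi_{P'}(m)v_{P'}\rangle$ ([L], Proposition 2). Its weak
constant term is defined in the same way from that of $\xi$. For
$w\in W(M'|G|M)_\si$, put
\begin{multline*}
C(w,P',P,\delta_\chi)(\eta\otimes v)\\
=\gamma(G|M')^{-1}\,B(\tilde P'_w,w.P,w\delta_\chi)\,{}^w\eta\ \otimes\
A(P'_w,w.P,w\delta_\chi)\,{}^wv .
\end{multline*}

\begin{theo}
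Let $\chi\in O$. Suppose that $\eta$ is cuspidal (resp. that $\eta$ is discrete
and that $\delta$ and $\chi$ are unitary). The constant term (resp. the weak
constant term) of $E_P^G(\eta\otimes v)$ along $P'$ is
$$\sum_{w\in W(M'|G|M)_\si}E^{M'}_{M'\cap w.P}
\bigl((p_{M'}\otimes r_{M'})\,C(w,P',P,\delta_\chi)(\eta\otimes v)\bigr).$$
In particular it is zero when $W(M'|G|M)_\si$ is empty.
\end{theo}

\begin{proof}
Evaluate the sum of Theorem \ref{T3} (i) (resp. (ii)) on $\pi_{P'}(m)v_{P'}$, and
use the $M'$-equivariance of the maps $\alpha_w$.
\end{proof}

\section{Appendix: proof of Proposition \ref{ct}}

We follow the method of [L] and [KT1]. Let $R_1=L_1N_1\subset R$ be a
$\si$-parabolic subgroup. Let $T$ be the set of elements $t$ of the maximal split
central torus of $L_1$ such that $|\alpha(t)|\leq1$ for the roots $\alpha$ in
$N_1$. It contains $a$. We use Casselman's theorem ([C], \S4; see [D2], Lemma
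2.1, for this formulation):
\begin{res}\label{cass}
To each smooth linear form $\check v$ on $V$ is attached a linear form
$\check v_R$ on $V_R$ with the following property. Given $v\in V$, one has
$\langle\check v,\pi(t)v\rangle
=\delta_R^{1/2}(t)\langle\check v_R,\pi_R(t)v_R\rangle$
for all $t\in T$ such that $|\alpha(t)|$ is small enough for the roots $\alpha$
in $N$.
\end{res}

Let $v\in V$. Conjugation by $t^{-1}$, for $t\in T$, does not expand $R_1^-$. So
there is a neighborhood $C$ of $1$ in $R_1^-$ that fixes all the vectors
$\pi(t)v$. By (\ref{hw1}), $HC$ contains a compact open subgroup $J$ of $G$. If
$\check v$ is the average of $\xi$ over $J$, then
\begin{equation}\label{avg}
\langle\xi,\pi(t)v\rangle=\langle\check v,\pi(t)v\rangle,\qquad t\in T.
\end{equation}

By (\ref{cass}), the sequence $\delta_R^{-1/2}(a^k)\langle\xi,\pi(a^k)v\rangle$
agrees for large $k$ with the exponential polynomial
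$\langle\check v_R,\pi_R(a^k)v_R\rangle$. The value of the latter at $k=0$ is
determined by the sequence. It is linear in $v$, and it vanishes when $v_R=0$. We
call it $\langle\xi_R,v_R\rangle$.

Applying this definition to $\pi(t)v$, we get
$\langle\xi_R,\pi_R(t)v_R\rangle=\langle\check v_R,\pi_R(t)v_R\rangle$ for
$t\in T$. Together with (\ref{cass}) and (\ref{avg}), this gives
$$\langle\xi,\pi(t)v\rangle=\delta_R^{1/2}(t)\langle\xi_R,\pi_R(t)v_R\rangle$$
for $t$ as in (\ref{cass}). With $R_1=R$, this is (\ref{asym}) for every choice
of $\kappa$. Uniqueness is clear, and it implies (i). It also implies the
invariance under $L\cap H$, on which $\delta_R$ is trivial.

Finally, write $R_1=P_{\kappa_1}$ with $\kappa_1$ integral and $\si$-split, and
take $t=\kappa_1(\varpi)^k$. Applying (\ref{asym}) to $\xi_R$, we see that
$(\xi_R)_{L\cap R_1}$ has the property that characterizes $\xi_{R_1}$. This
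proves (ii). \qed

\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[BD] Blanc P., Delorme P., Vecteurs distributions $H$-invariants de
repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique
$G/H$, Ann. Inst. Fourier 58 (2008), 213--261.

[BDe] Bernstein J., Le ``centre'' de Bernstein, r\'edig\'e par P. Deligne, in
Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris,
1984, 1--32.

[BZ1] Bernstein J., Zelevinsky A., Representations of the group $GL(n,F)$ where
$F$ is a non-archimedean local field, Russian Math. Surveys 31:3 (1976), 1--68.

[BZ2] Bernstein J., Zelevinsky A., Induced representations of reductive $p$-adic
groups I, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

[C] Casselman W., Introduction to the theory of admissible representations of
$p$-adic reductive groups, notes, 1995.

[CD] Carmona J., Delorme P., Constant term of Eisenstein integrals on a reductive
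$p$-adic symmetric space, Trans. Amer. Math. Soc. 366 (2014), 5323--5377;
arXiv:1105.5059.

[ChC] Chaudouard P.-H., Chen C., Generic distinction of induced representations:
the case of symmetric spaces, arXiv:2610.27458.

[CM] Chen F., Matringe N., The algebraic theory of non-archimedean intertwining
periods, arXiv:2610.17783.

[D1] Delorme P., Int\'egrales d'Eisenstein pour les espaces sym\'etriques
r\'eductifs: temp\'erance, majorations. Petite matrice $B$, J. Funct. Anal. 136
(1996), 422--509.

[D2] Delorme P., Constant term of smooth $H_\psi$-spherical functions on a
reductive $p$-adic group, Trans. Amer. Math. Soc. 362 (2010), 933--955.

[HW] Helminck A. G., Wang S. P., On rationality properties of involutions of
reductive groups, Adv. Math. 99 (1993), 26--96.

[KT1] Kato S., Takano K., Subrepresentation theorem for $p$-adic symmetric
spaces, Int. Math. Res. Not. 2008, no. 11.

[KT2] Kato S., Takano K., Square integrability of representations on $p$-adic
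symmetric spaces, J. Funct. Anal. 258 (2010), 1427--1451.

[L] Lagier N., Terme constant de fonctions sur un espace sym\'etrique r\'eductif
$p$-adique, J. Funct. Anal. 254 (2008), 1088--1145.

[SV] Sakellaridis Y., Venkatesh A., Periods and harmonic analysis on spherical
varieties, Ast\'erisque 396 (2017).

[Wal] Waldspurger J.-L., La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra), J. Inst. Math. Jussieu 2 (2003), 235--333.

\end{document}
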